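\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{col}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\SB}{\mathbb{S}^{\infty}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tG}{\tilde{G}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\textbf{Quadratic backward stochastic differential equations with time delayed control - global results and counterexamples}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the theory of scalar quadratic backward stochastic differential equations to generators which depend on the past of the control process and grow quadratically in its present and past values jointly. For bounded terminal values we prove existence and uniqueness with no smallness condition on the horizon, the delay or the data. The result covers random generators which are bounded when the present values vanish and satisfy a one-sided radial inequality. It also covers all deterministic functions, with Lipschitz gradient, of moving averages and lagged values of the control. Two examples show that the structure is needed: with a random coefficient in front of a delayed square there may be no solution for arbitrarily small data, and without the radial inequality there may be two bounded solutions. We also establish forms of the comparison principle, of boundedness, of measure solutions and of the \emph{BMO} property which remain valid under delay.

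\medskip
\noindent \textbf{Keywords:} backward stochastic differential equation, time delayed generator, quadratic growth, comparison principle, measure solution, transient price impact.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) with Lipschitz generators are uniquely solvable on every horizon \cite{PP}. By the work of Kobylanski \cite{Kob}, this remains true for scalar equations with bounded terminal values when the generator is quadratic in the control variable. The quadratic theory and its applications, see \cite{HIM} and \cite{AIP}, rest on four tools: boundedness of the value process, comparison, changes of measure and \emph{BMO} martingales.

Delong and Imkeller \cite{DI} studied Lipschitz generators which depend on the past of the solution. They obtained a unique solution when the horizon or the Lipschitz constant is small and, for generators of the control alone, when the delay is short. Their examples show that a delay in $Y$ can destroy existence and uniqueness. They also show that even a linear delay in $Z$ can destroy boundedness, comparison and measure solutions. This leaves the question of whether a global nonlinear theory, and in particular a quadratic one, exists for delays in $Z$.

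We give such a theory for the equation
$$Y(t)=\xi+\int_t^T g(s,Y(s),Z(s),Z_s)ds-\int_t^T Z(s)dW(s),\quad 0\le t\le T,$$
where $Y$ is scalar, $\xi$ is bounded and $Z_s=(Z(s+u))_{-T\le u<0}$. Our main result, Theorem \ref{main}, gives a unique bounded solution for every horizon and every delay measure, whatever the size of the constants. Typical generators are $Z(s)\cdot Z(s-r)$ and $|Z(s)|(\int_0^s|Z(u)|^2du)^{1/2}$. Without delay, our assumptions reduce to the usual local Lipschitz conditions of the quadratic theory. Theorem \ref{det} treats deterministic generators such as $|Z(s)-Z(s-r)|^2$ or $|\int_0^sZ(u)du|^2$, with no convexity assumption. There $Y$ becomes bounded after subtracting an explicit functional of the past control, and the difference is a measure solution. The comparison principle takes the form
\begin{equation}\label{intro}
Y(t)-\tY(t)\le L\Big(\int_0^t|Z(s)-\tZ(s)|^2ds\Big)^{1/2}\quad\text{whenever }\xi\le\tilde\xi .
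\end{equation}
We show by examples that existence and uniqueness can fail without our structural hypotheses. We do not consider delays in $Y$, for which the examples of \cite{DI} exclude a result of this generality.

The general theorems which followed \cite{DI}, see \cite{RRZ}, \cite{LT}, \cite{CDMZ} and \cite{CN}, concern Lipschitz generators under a smallness condition; \cite{CN} also contains existence results under compactness assumptions. Briand and Elie \cite{BE} and Luo \cite{Luo} allow quadratic growth in the present value of $Z$, with the delay acting on $Y$. Global results for a delayed control are known for particular Lipschitz structures. Additive generators $\int h(s+u,Z(s+u))\alpha(du)$ reduce to equations without delay, see \cite{BI}, \cite{DI} and \cite{CN}. A dependence on the single integral $\int_0^sZ(u)du$ leads to a scalar forward-backward system of the kind solved in \cite{Zh}. Outside the additive case, we know of no earlier existence and uniqueness theorem in which the past of $Z$ enters the quadratic terms.

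Our proof has three ingredients. An estimate of the type \eqref{intro} is obtained from a barrier which multiplies a functional of Lyapunov-Krasovskii type by a concave function of $\tY$. The law of the iterated logarithm turns this estimate into uniqueness, however large $L$ is. Since large constants are harmless, approximation errors need only be bounded by a multiple of the distance between two approximations, and a gliding hump argument provides such a bound. Exponential test functions and the idea of absorbing approximation errors come from \cite{Kob}, and the use of Girsanov's theorem follows \cite{HIM}.

Section 2 contains the estimates and the main theorem. The counterexamples are in Section 3. Deterministic generators are the subject of Section 4. Section 5 deals with comparison and measure solutions, and ends with an application to hedging.

\section{Existence and uniqueness on an arbitrary horizon}

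Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{0\le t\le T}$. Standard results of stochastic calculus are used as in \cite{RY}. We fix a probability measure $\alpha$ on $[-T,0)$. The point $0$ is left out because the present value of the control is a separate argument of the generator.

\begin{df}
We denote by $\SB$ the space of bounded, continuous, adapted real processes, and by $\HH$ the space of predictable processes $Z$ with $\E\int_0^T|Z(t)|^2dt<\infty$. The norm of $L^2(\alpha)=L^2(\alpha;\R^d)$ is written $|\cdot|_\alpha$. For a function $z$ on $[0,T]$ and $\lambda\ge0$ we put
$$\|z\|_{\lambda,t}^2=\int_0^te^{-\lambda s}|z(s)|^2ds,\qquad \|z\|_t=\|z\|_{0,t}.$$
\end{df}

Controls are extended by zero to negative times. Fubini's theorem gives
\begin{equation}\label{mem}
\int_0^te^{-\lambda s}|z_s|_\alpha^2ds\le\varepsilon(\lambda)\|z\|_{\lambda,t}^2,\qquad \varepsilon(\lambda):=\int e^{\lambda u}\alpha(du),
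\end{equation}
and $\varepsilon(\lambda)$ decreases from $1$ to $0$ as $\lambda\to\infty$. In particular $Z_s\in L^2(\alpha)$ almost everywhere if $Z\in\HH$. We study
\begin{equation}\label{bsde}
Y(t)=\xi+\int_t^Tg(s,Y(s),Z(s),Z_s)ds-\int_t^TZ(s)dW(s),\quad 0\le t\le T,
\end{equation}
where $g:\Omega\times[0,T]\times\R\times\R^d\times L^2(\alpha)\to\R$ is measurable for the product of the predictable and the Borel $\sigma$-fields. The assumptions are as follows, with a constant $K\ge1$ and for all values of the arguments:
\begin{description}
\item[(A1)] $\xi$ is $\F_T$-measurable and bounded,
\item[(A2)] $|g(t,0,0,\eta)|\le K$,
\item[(A3)] $g$ is locally Lipschitz in the sense that
\begin{align*}
|g(t,y,z,\eta)-g(t,\tilde y,z,\eta)|&\le K|y-\tilde y|,\\
|g(t,y,z,\eta)-g(t,y,\tilde z,\eta)|&\le K(1+|z|+|\tilde z|+|\eta|_\alpha)|z-\tilde z|,\\
|g(t,y,z,\eta)-g(t,y,z,\tilde\eta)|&\le K(1+|z|)|\eta-\tilde\eta|_\alpha,
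\end{align*}
\item[(A4)] $g(t,y,rz,\eta)\le rg(t,y,z,\eta)+K(1-r)(1+|y|+|z|^2)$ for $0\le r\le1$.
\end{description}

Up to a change of $K$, the radial inequality \textbf{(A4)} follows from \textbf{(A2)} and \textbf{(A3)} if $g$ is convex in $z$. It also follows if $|\eta|_\alpha$ can be omitted in the second line of \textbf{(A3)}, so it is no restriction when there is no delay. All of \textbf{(A2)}-\textbf{(A4)} hold for
\begin{equation}\label{zb}
g=z\cdot b(t,z,\eta),\quad b\text{ uniformly Lipschitz in }(z,\eta),\quad b(t,0,0)\text{ bounded}.
\end{equation}
The assumptions are preserved under sums. Generators which are concave in $z$ are treated by passing to $(-Y,-Z)$.

We begin with the a priori estimates. They concern two pairs $(Y,Z)$, $(\tY,\tZ)$ in $\SB\times\HH$ such that, for some $M\ge1$,
$$dY=-Gdt+ZdW,\qquad d\tY=-\tG dt+\tZ dW,\qquad |Y|\le M,\quad |\tY|\le M.$$
We write $\Delta Y=Y-\tY$, $\Delta Z=Z-\tZ$ and $\zeta=(|Z|^2+|\tZ|^2)^{1/2}$. For $c\ge1$, a nonnegative predictable process $m$ is called a \emph{$c$-memory} if, almost surely,
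$$\|m\|_{\lambda,t}^2\le c\,\varepsilon(\lambda)\big(1+\|\zeta\|_{\lambda,t}^2\big),\qquad \lambda\ge0,\ 0\le t\le T.$$
The first lemma takes the place of the \emph{BMO} estimates of the classical theory. We write $H(\Q|\PP)$ for relative entropy.

\begin{lem}\label{gir}
Let $\theta$ be predictable and let $m$ be a $c$-memory such that
$$|G|\le c(1+|Z|^2)+m^2,\quad |\tG|\le c(1+|\tZ|^2)+m^2,\quad |\theta|^2\le c(1+\zeta^2)+m^2.$$
Then $d\Q=\mathcal{E}(\int\theta dW)(T)d\PP$ is a probability measure equivalent to $\PP$, and
$$\E^{\Q}\exp(\nu\|\zeta\|_T^2)+\E\exp(\nu\|\zeta\|_T^2)+H(\Q|\PP)+H(\PP|\Q)\le C,$$
where $\nu>0$ and $C$ depend only on $c,M,T,\alpha$.
\end{lem}

\begin{proof}
The function $\varphi(y)=\cosh((2c+2)y)$ satisfies $\frac12\varphi''-c|\varphi'|\ge1$. Hence $U=\varphi(Y)+\varphi(\tY)$ has dynamics $dU=\mu dt+\sigma dW$ with $\mu\ge\zeta^2-C(1+m^2)$ and $|\sigma|\le C\zeta$. Put $\Lambda=1+c/2$, $V=e^{\Lambda U}$ and $W^\theta=W-\int\theta dt$. Then $1\le V\le C$ and
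$$dV=V\big(\Lambda\mu+\Lambda\sigma\cdot\theta+\tfrac12\Lambda^2|\sigma|^2\big)dt+\Lambda V\sigma dW^\theta .$$
The coefficient of $dt$ is at least $V(\Lambda\mu-\frac12|\theta|^2)\ge\zeta^2-C_1(1+m^2)$. Choose $\lambda$ with $C_1c\,\varepsilon(\lambda)\le\frac12$ and let $N=\int e^{-\lambda s}\Lambda V\sigma dW^\theta$. It\^o's formula for $e^{-\lambda t}V$ and the memory property give
\begin{equation}\label{path}
\|\zeta\|_{\lambda,t}^2\le C-2N(t),\qquad\langle N\rangle(t)\le C_2\|\zeta\|_{\lambda,t}^2 .
\end{equation}

Let $\tau_n=\inf\{t:\|\zeta\|_t\ge n\}\wedge T$. As $\|\theta\|_{\tau_n}$ is bounded, the stochastic exponential stopped at $\tau_n$ defines a probability $\Q_n$. Under $\Q_n$, the process $\exp(-aN-\frac12a^2\langle N\rangle)$ stopped at $\tau_n$ is a supermartingale. With $a=1/(2C_2)$, \eqref{path} yields $\E^{\Q_n}\exp(\nu\|\zeta\|_{\tau_n}^2)\le C$ for $\nu=ae^{-\lambda T}/4$. Therefore $H(\Q_n|\PP)=\frac12\E^{\Q_n}\|\theta\|_{\tau_n}^2$ is bounded. The densities are thus uniformly integrable, $\Q$ is a probability, and both bounds pass to $\Q$ by monotone convergence. The case $\theta=0$ gives the exponential moment under $\PP$, which in turn bounds $H(\PP|\Q)=\frac12\E\|\theta\|_T^2$.
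\end{proof}

The next lemma is the central estimate. It allows for errors in the equations, because we shall apply it to approximations. Let $\delta\in(0,1]$ and let $\tau\le T$ be a stopping time. We consider the following conditions on predictable processes $m_0,m,l\ge0$ and $\eta$, the last one with values in $L^2(\alpha)$:
\begin{description}
\item[(B1)] $m_0$ is a $c$-memory, $|\eta|_\alpha\le m_0$, and
$$|G|\le c(1+|Z|^2)+m_0^2,\qquad|\tG|\le c(1+|\tZ|^2)+m_0^2,$$
\item[(B2)] with $E=K(1+|Z|+|\tZ|)m+l^2$,
$$G\le g(t,Y,Z,\eta)+E,\qquad\tG\ge g(t,\tY,\tZ,\eta)-E,$$
\item[(B3)] for $t\le\tau$ and $\lambda\ge0$,
$$\|m\|_{\lambda,t}^2\le c\,\varepsilon(\lambda)\big(\delta^2+\|\Delta Z\|_{\lambda,t}^2\big),\qquad\|l\|_t^2\le c\big(\delta^2+\|\Delta Z\|_t^2\big).$$
\end{description}
By \textbf{(A2)}, \textbf{(A3)} and \eqref{mem}, two solutions of \eqref{bsde}, with possibly different terminal values, satisfy these conditions for every $\delta$, with $c=c(K,M)$ and
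\begin{equation}\label{exact}
\tau=T,\quad\eta(t)=\tZ_t,\quad m(t)=|\Delta Z_t|_\alpha,\quad l=0,\quad m_0(t)^2=|Z_t|_\alpha^2+|\tZ_t|_\alpha^2 .
\end{equation}

\begin{lem}\label{bar}
Assume \textbf{(A3)}, \textbf{(A4)} and \textbf{(B1)}-\textbf{(B3)}. There are a constant $L$ and a probability $\Q$ equivalent to $\PP$ such that
$$\Delta Y(t)\le L\big(\delta+\|\Delta Z\|_t\big)+e^{KT}\E^{\Q}\big[\Delta Y(\tau)^+\,|\,\F_t\big],\qquad 0\le t\le\tau .$$
The constant $L$ depends only on $K,M,c,T,\alpha$. The entropies $H(\Q|\PP)$ and $H(\PP|\Q)$ are bounded in terms of these quantities and $\delta$.
\end{lem}

\begin{proof}
Step 1) The barrier. Put $\kappa=K+1$, $D=e^{2\kappa T}$ and
$$\psi(y)=k_0\big(e^{(2K+2)M}-e^{(2K+2)y}\big),\qquad|y|\le M.$$
Then $\psi\ge0$ and $\psi'<0$, and we take $k_0$ so large that
\begin{equation}\label{psi}
-\tfrac12\psi''-K|\psi'|\ge10K^2D+1 .
\end{equation}
Let $\bar\psi=\max(\psi+|\psi'|)$, $a=1/(2\bar\psi^2)$ and $b=8MD$. Choose $\lambda$ with $c\,\varepsilon(\lambda)\le a/2$, and then $\rho_0>0$ so small that
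\begin{equation}\label{rho}
2M\bar\psi\rho_0\le1,\qquad bc\rho_0\le a/2,\qquad\rho_0\big(\lambda\bar\psi+K(1+M)\bar\psi+10K^2D\big)\le1 .
\end{equation}
With $\rho(t)=\rho_0e^{\lambda(t-T)}$ and $s_0=1+c/\rho(0)+bc$, define on $[0,\tau]$
$$S(t)=s_0\delta^2+\int_0^t\Big(\frac{a|\Delta Z|^2-m^2}{\rho}-b\,l^2\Big)ds .$$
By \textbf{(B3)},
$$\int_0^t\frac{m^2}{\rho}ds\le\frac{c\delta^2}{\rho(0)}+\frac a2\int_0^t\frac{|\Delta Z|^2}{\rho}ds,\qquad b\|l\|_t^2\le bc\delta^2+\frac a2\int_0^t\frac{|\Delta Z|^2}{\rho}ds,$$
and consequently
\begin{equation}\label{S}
\delta^2\le S(t)\le s_0\delta^2+a\|\Delta Z\|_t^2/\rho(0).
\end{equation}
Set
$$A=e^{-\kappa t}\sqrt S,\qquad p=1+\rho\,\psi(\tY)\in[1,2],\qquad X=\Delta Y-Ap .$$

\noindent Step 2) The drift of $X$. From now on $\psi$ and its derivatives are evaluated at $\tY$. Let $r=1+A\rho\psi'$. It\^o's formula gives $dX=\mu dt+\sigma dW$, where $\sigma=Z-r\tZ$ and
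\begin{equation}\label{mu}
\mu=-G+r\tG+\kappa Ap-A\rho\big(\lambda\psi+\tfrac12\psi''|\tZ|^2\big)-\frac{pe^{-2\kappa t}S'}{2A}.
\end{equation}
We estimate $\mu$ on the set $\{X>0\}$. There $A<\Delta Y\le2M$, so that $1-r=A\rho|\psi'|\in[0,1]$. We use \textbf{(B2)}, pass from $(Y,Z)$ to $(\tY,r\tZ)$ by \textbf{(A3)}, and apply \textbf{(A4)}. This gives
\begin{align*}
-G+r\tG\ge{}&-K(X+Ap)-K(1+|Z|+|\tZ|+m_0)|\sigma|\\
&-KA\rho|\psi'|(1+M+|\tZ|^2)-2E .
\end{align*}
Since $|Z|\le|\sigma|+|\tZ|$ and $(1+2x)^2\le5(1+x^2)$, Young's inequality yields
$$2E\le2Km|\sigma|+\frac{m^2}{2DA\rho}+10K^2DA\rho(1+|\tZ|^2)+2l^2 .$$
Finally, $\Delta Z=\sigma+A\rho\psi'\tZ$. With $A\le2M$ and $2a\bar\psi^2=1$ we get
$$-\frac{pe^{-2\kappa t}S'}{2A}\ge\frac{m^2}{2DA\rho}+2l^2-\frac{a|\Delta Z|^2}{A\rho}\ge\frac{m^2}{2DA\rho}+2l^2-\frac{2a|\sigma|^2}{A\rho}-A\rho|\tZ|^2 .$$
Insert the three estimates in \eqref{mu}. The terms in $m^2$ and $l^2$ cancel. With
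$$\Theta=K(1+|Z|+|\tZ|+m_0+2m)+\frac{2a|\sigma|}{A\rho}$$
we obtain
\begin{align*}
\mu+KX+\Theta|\sigma|\ge{}&A\big[p-\rho\big(\lambda\psi+K(1+M)|\psi'|+10K^2D\big)\big]\\
&+A\rho|\tZ|^2\big[-\tfrac12\psi''-K|\psi'|-10K^2D-1\big].
\end{align*}
Both brackets are nonnegative, by \eqref{rho} and \eqref{psi}.

\noindent Step 3) Change of measure. Let $\theta=\Theta\sigma/|\sigma|$ on $\{t\le\tau,X>0,\sigma\ne0\}$, and $\theta=0$ elsewhere. On this set $|\sigma|\le|Z|+|\tZ|$ and $A\ge e^{-\kappa T}\delta$. Hence
$$|\theta|^2\le C_\delta\big(1+\zeta^2+m_0^2+m^2\mathbf 1_{[0,\tau]}\big).$$
By \textbf{(B3)}, $m\mathbf 1_{[0,\tau]}$ is a $2c$-memory. So Lemma \ref{gir} applies with a larger constant, and provides $\Q$ and the entropy bounds. Under $\Q$ the drift of $X$ is at least $-KX$ on $\{X>0\}$. By Tanaka's formula, $e^{Kt}X(t)^+$ stopped at $\tau$ is a local $\Q$-submartingale. It is bounded, since $X^+\le\Delta Y^+\le2M$. Thus $X(t)^+\le e^{KT}\E^{\Q}[\Delta Y(\tau)^+|\F_t]$ for $t\le\tau$, and \eqref{S} completes the proof.
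\end{proof}

A martingale which starts near zero is unlikely to stay below a square root boundary for long. This is why the size of $L$ will not matter.

\begin{lem}\label{lil}
Let $dX=(\beta X+J)dt+UdW$ with $|\beta|\le K$. For $L,\delta,x>0$, consider the event on which $\|U\|_T>x$, $|X(0)|\le L\delta$ and
$$X(t)\vee\int_0^t|J|ds\le L(\delta+\|U\|_t),\qquad0\le t\le T.$$
Its probability is at most $q(L,\delta/x)$, where the function $q$ depends only on $K,T$ and $q(L,v)\to0$ as $v\to0$.
\end{lem}

\begin{proof}
Let $\Gamma=\exp(-\int\beta dt)$ and $N=\int\Gamma UdW=\Gamma X-X(0)-\int\Gamma Jdt$. On the event, $N\le L'(\delta+\langle N\rangle^{1/2})$ with $L'=3e^{2KT}L$, and $\langle N\rangle(T)>e^{-2KT}x^2$. By the Dambis-Dubins-Schwarz theorem and scaling, the probability is at most
$$q(L,v):=\PP\big(B(s)\le L'(v+\sqrt s)\text{ for all }s\le e^{-2KT}\big),\qquad v=\delta/x,$$
where $B$ is a Brownian motion. As $v\to0$ this decreases to $q(L,0)$, which is zero by the law of the iterated logarithm.
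\end{proof}

\begin{lem}\label{conv}
Assume \textbf{(A3)} and \textbf{(A4)}. Consider a sequence, indexed by $j$, of pairs $(Y,Z)$, $(\tY,\tZ)$ which satisfy \textbf{(B1)} with common constants $M,c$, and for which
\begin{equation}\label{two}
|G-g(t,Y,Z,\eta)|\le E,\qquad|\tG-g(t,\tY,\tZ,\eta)|\le E .
\end{equation}
Suppose that, for each $\delta\in(0,1]$, \textbf{(B3)} holds with stopping times $\tau_j$ such that $\PP(\tau_j<T)\to0$. If $\Delta Y(T)\to0$ in probability as $j\to\infty$, then $\sup_t|\Delta Y(t)|+\|\Delta Z\|_T\to0$ in probability.
\end{lem}

\begin{proof}
Fix $\delta$ and let $\Q_j$ be given by Lemma \ref{bar}. For any event $\Omega_0$ we have
$$\Q_j(\Omega_0)\log(1/\PP(\Omega_0))\le H(\Q_j|\PP)+\log2,$$
and the same holds with the measures exchanged. So events have probabilities tending to zero under $\PP$ if and only if they do under $\Q_j$. It follows that $\E^{\Q_j}|\Delta Y(\tau_j)|\to0$. By Doob's inequality, $\sup_t\E^{\Q_j}[\Delta Y(\tau_j)^+|\F_t]\to0$ in probability under $\Q_j$, hence under $\PP$. We may also exchange the two pairs. Thus, with probability tending to one, $\tau_j=T$ and
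\begin{equation}\label{both}
|\Delta Y(t)|\le(L+1)(\delta+\|\Delta Z\|_t),\qquad0\le t\le T.
\end{equation}

By \eqref{two} and \textbf{(A3)}, $\tG-G=\beta\Delta Y+J$ with $|\beta|\le K$ and
$$|J|\le K(1+|Z|+|\tZ|+m_0)|\Delta Z|+2E.$$
On $\{\tau_j=T,\|\zeta\|_T\le N\}$, the Cauchy-Schwarz inequality, \textbf{(B1)} and \textbf{(B3)} give
\begin{equation}\label{J}
\int_0^t|J|ds\le L_N(\delta+\|\Delta Z\|_t),
\end{equation}
with $L_N\ge L+1$ independent of $j$ and $\delta$. Lemmas \ref{gir} and \ref{lil} now yield
$$\limsup_j\PP(\|\Delta Z\|_T>x)\le Ce^{-\nu N^2}+q(L_N,\delta/x).$$
Let $\delta\to0$ and then $N\to\infty$. The convergence of $\Delta Y$ follows from \eqref{both}.
\end{proof}

The last lemma replaces strong compactness of the approximating controls. Its proof is a subsequence splitting argument in the spirit of Kadec and Pe{\l}czy\'nski. Let $\mathcal H=L^2([0,T];\R^d)$.

\begin{lem}\label{split}
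A bounded sequence $(Z^n)$ in $\HH$ has a subsequence with the following property. Let $T_n:\mathcal H\to\mathcal H$ be maps such that $\|T_nz-T_n\tilde z\|_t\le\|z-\tilde z\|_t$ and $T_nz\to z$, for all $t,z,\tilde z$. Then
$$\sup_t\big(\|Z^n-T_nZ^n\|_t-2\|Z^n-Z^k\|_t\big)^+\to0$$
in probability, as $n,k\to\infty$ along the subsequence with $n\ne k$.
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\mathcal H$, and let $P_j$ project on its first $j$ elements. Along a subsequence, $a_i^n=\E\langle Z^n,e_i\rangle^2\to a_i$ for every $i$, and $\sum a_i<\infty$. Choose $j_n\to\infty$ so slowly that $\sum_{i\le j_n}|a_i^n-a_i|\to0$. Put $U^n=P_{j_n}Z^n$ and $V^n=Z^n-U^n$. Then
$$\limsup_n\E\|U^n-P_jU^n\|_T^2\le\sum_{i>j}a_i .$$
Consequently, if $\Phi_n:\mathcal H\to[0,\infty)$ are $2$-Lipschitz and tend to zero pointwise, then $\Phi_n(U^k)\to0$ in probability as $n,k\to\infty$. Indeed, $\Phi_n\to0$ uniformly on bounded subsets of $P_j\mathcal H$. For $\Phi_n(z)=\|z-T_nz\|_T$ this shows that
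\begin{equation}\label{V}
\|Z^n-T_nZ^n\|_t\le2\|V^n\|_t+o(1).
\end{equation}
Here $o(1)$ denotes variables which do not depend on $t$ and tend to zero in probability.

The observation also applies to $\omega_n(z)=\sup_t\|(I-P_{j_n})(z\mathbf 1_{[0,t]})\|_T$, which tends to zero because $\{z\mathbf 1_{[0,t]}:t\le T\}$ is compact. For the scalar product on $[0,t]$ we have $|\langle V^n,z\rangle_t|\le\|V^n\|_T\,\omega_n(z)$. After a further extraction we may assume that $\PP(\omega_n(V^k)>1/k)\le1/k$ whenever $k<n$. Then
$$|\langle V^n,U^n-U^k-V^k\rangle_t|\le o(1)\qquad\text{as }n,k\to\infty,\ n\ne k,$$
where for $n<k$ we bound $|\langle V^n,V^k\rangle_t|$ by $\|V^k\|_T\,\omega_k(V^n)$. It follows that $\|V^n\|_t^2\le\langle V^n,Z^n-Z^k\rangle_t+o(1)$, and so $\|V^n\|_t\le\|Z^n-Z^k\|_t+o(1)$. Together with \eqref{V} this proves the claim.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
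Assume \textbf{(A1)}-\textbf{(A4)}, with arbitrary $T$, $K$ and $\alpha$. Then \eqref{bsde} has a unique solution $(Y,Z)\in\SB\times\HH$. Moreover,
$$|Y|\le e^{KT}(\|\xi\|_\infty+KT),\qquad\E\exp(\nu\|Z\|_T^2)\le C,$$
where $\nu>0$ and $C$ depend only on $K,T,\alpha$ and a bound for $\|\xi\|_\infty$.
\end{thm}

\begin{proof}
Step 1) Approximating equations. Let $\pi_x$ be the projection of $\R^d$ on the centred ball of radius $x$, and put
$$R_nz(t)=\pi_n\Big(n\int_{t-1/n}^tz(s)ds\Big).$$
The maps $R_n$, and the pointwise maps $\pi_n$ and $\pi_{n/2}$, satisfy the hypotheses of Lemma \ref{split}. Also $\|R_nz\|_{\lambda,t}\le\|z\|_{\lambda,t}$, by Jensen's inequality. For fixed $n$ we solve the BSDE with terminal value $\xi$ and generator
$$F(t,Y,Z)=g\big(t,Y(t),\pi_nZ(t),(R_nZ)_t\big).$$
By \textbf{(A3)} there is a constant $K_n$ such that
$$|\Delta F|\le K_n(|\Delta Y|+|\Delta Z|+I),\qquad I(t)=\int_0^t|\Delta Z|ds .$$

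We use the method of continuation \cite{HP}. Take two square integrable solutions with terminal value $\xi$ and generators $\vartheta F+\phi$ and $\vartheta F+\tilde\phi$, where $\vartheta\in[0,1]$ and $\phi,\tilde\phi$ are real processes in $\HH$. Let $\Sigma=\E\|\phi-\tilde\phi\|_T^2$, $w(t)=e^{K_n(T-t)}-1$ and $X=\Delta Y-wI$. Then $X(T)=0$, the martingale part of $X$ is $\int\Delta ZdW$, and on $\{X>0\}$ its drift is at least
$$-K_nX-(K_n+w)|\Delta Z|-|\phi-\tilde\phi| .$$
It\^o's formula for $(X^+)^2$ and Gronwall's lemma give $\E(X(t)^+)^2\le C\Sigma$. In this step constants may depend on $n$, but not on $\vartheta$. By symmetry,
$$\E|\Delta Y(t)|^2\le C(\E I(t)^2+\Sigma).$$
Now express $\int_0^t\Delta ZdW$ by means of the equations on $[0,t]$. This shows that $v(t)=\E\|\Delta Z\|_t^2$ satisfies, for every $h>0$,
$$v(t)\le C(\E I(t)^2+\Sigma)\le C\big(2h\,v(t)+2T\,v((t-h)^+)+\Sigma\big).$$
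Take $h=1/(4C)$ and iterate finitely many times. We obtain $\E\|\Delta Y\|_T^2+\E\|\Delta Z\|_T^2\le C'\Sigma$.

The equation is solvable for $\vartheta=0$ and every $\phi$. Suppose this is so for some $\vartheta$. By the last estimate, the map which sends $(y,z)$ to the solution with source $\phi+\vartheta'F(\cdot,y,z)$ is a contraction of $\HH\times\HH$ for $0\le\vartheta'\le\vartheta_0$, where $\vartheta_0>0$ does not depend on $\vartheta$. After finitely many steps we reach $\vartheta=1$. With $\phi=0$ we get a solution $(Y^n,Z^n)$.

Let $\eta^n(t)=(R_nZ^n)_t$. Along this solution the generator equals $G^n=g(t,0,0,\eta^n)+\beta Y^n+\theta\cdot Z^n$, with $|\beta|\le K$ and $\theta$ bounded. By Girsanov's theorem and \textbf{(A2)}, $|Y^n|\le e^{KT}(\|\xi\|_\infty+KT)$ for all $n$.

\noindent Step 2) A Cauchy subsequence. We have $|G^n|\le c(1+|Z^n|^2)+|\eta^n|_\alpha^2$, with $c$ independent of $n$. By \eqref{mem}, Lemma \ref{gir} applies with the second pair equal to zero. It gives $\E\exp(\nu\|Z^n\|_T^2)\le C$. We pass to the subsequence provided by Lemma \ref{split}.

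Let $D^n=Z^n-\pi_{n/2}Z^n$. Since $|\eta^n|_\alpha\le n$, \textbf{(A3)} gives
$$|G^n-g(t,Y^n,Z^n,\eta^n)|\le4K|Z^n|(|Z^n|-n)^+\le4K|D^n|^2 .$$
Therefore $(Y^n,Z^n)$ and $(Y^k,Z^k)$ satisfy \textbf{(B1)} and \eqref{two} with
$$\eta=\eta^k,\quad m=|\eta^n-\eta^k|_\alpha,\quad l^2=4K(|D^n|^2+|D^k|^2),\quad m_0^2=|\eta^n|_\alpha^2+|\eta^k|_\alpha^2 .$$
Given $\delta$, let
$$\tau=\inf\big\{t:\|R_nZ^n-R_kZ^k\|_t+\|D^n\|_t+\|D^k\|_t\ge9\|Z^n-Z^k\|_t+\delta\big\}\wedge T .$$
Lemma \ref{split}, applied to $R_n$ and to $\pi_{n/2}$, shows that $\PP(\tau<T)\to0$ as $n,k\to\infty$, $n\ne k$. Bounds which hold on every initial interval pass to the weighted norms, because
$$\|z\|_{\lambda,t}^2=e^{-\lambda t}\|z\|_t^2+\lambda\int_0^te^{-\lambda s}\|z\|_s^2ds .$$
Together with \eqref{mem}, this gives \textbf{(B3)} for any $c\ge648K$. By Lemma \ref{conv}, $\sup_t|Y^n(t)-Y^k(t)|+\|Z^n-Z^k\|_T\to0$ in probability.

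\noindent Step 3) The limit. By Step 2 the subsequence converges to a pair $(Y,Z)\in\SB\times\HH$, which inherits the two bounds. Both $\|\pi_nZ^n-Z\|_T$ and $\|R_nZ^n-Z\|_T$ tend to zero in probability. By \textbf{(A3)}, \eqref{mem} and the Cauchy-Schwarz inequality, so does $\int_0^T|G^n(s)-g(s,Y(s),Z(s),Z_s)|ds$. Hence $(Y,Z)$ solves \eqref{bsde}.

\noindent Step 4) Uniqueness. Two solutions in $\SB\times\HH$ satisfy \textbf{(B1)}, \textbf{(B3)} and \eqref{two} with the choice \eqref{exact}. Lemma \ref{conv}, applied to a constant sequence, shows that they coincide.
\end{proof}

\section{Equations with no solution or with several solutions}

It is natural to ask whether quadratic growth and a local Lipschitz condition would be enough, as they are without delay. The following examples, with $d=1$, show that they are enough neither for existence nor for uniqueness.

\medskip
\noindent\textbf{Example 1}

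\noindent Take any $a>0$ and $0<r\le T/2$. Let $\xi=a\,\mathrm{sign}\,W(r)$ and consider
\begin{equation}\label{ex1}
Y(t)=\xi+\int_t^T\xi\,\mathbf 1_{(r,2r]}(s)Z(s-r)^2ds-\int_t^TZ(s)dW(s).
\end{equation}
We claim that there is no solution with $Z\in\HH$, however small $a$, $r$ and $T$ are.

Suppose there is one, and let $X=Y(0)+\int ZdW$ and $A=\|Z\|_r^2$. Then $X(T)=\xi(1+A)$ is $\F_r$-measurable, so it equals $X(r)$. Write $X(t)=B(\|Z\|_t^2)$ for $t\le r$, where $B$ is a Brownian motion started at $Y(0)$, in a filtration for which $A$ is a stopping time. We have $|B(A)|=a(1+A)$, and $B(A)$ takes both signs. Hence the first zero $\sigma$ of $B$ satisfies $\PP(\sigma\le A)>0$. The event that $|B(\sigma+s)|<a(1+s)$ for all $s\ge0$ has positive probability and is independent of $\{\sigma\le A\}$. On the intersection, $|B(A)|<a(1+A)$, which is a contradiction.

\medskip
\noindent\textbf{Example 2}

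\noindent Let $T=2$ and let $\alpha$ be uniform on $[-2,0)$. We construct $\xi$ and $g$ satisfying \textbf{(A1)}-\textbf{(A3)}, with $g$ independent of $y$ and zero at $z=0$, for which \eqref{bsde} has two solutions in $\SB\times\HH$ with $Y(0)-\tY(0)=1$. So \textbf{(A4)} cannot be omitted from Theorem \ref{main}. We build the two solutions first and the generator afterwards. Step 1 uses a time change like that of Bass \cite{Bass}, together with the missing exponential moment of an exit time which is exploited in \cite{FR}.

\noindent Step 1) The interval $[0,1]$. Define a Brownian motion $B$ on $[0,\infty)$ by $B(t/(1-t))=\int_0^t(1-s)^{-1}dW(s)$. The martingale $v(a)=e^{a/2}\cos B(a)$ is positive before the finite time $a_0$ at which $|B|$ reaches $\pi/2$. Let
$$V(s,x)=\frac12\int_0^\infty e^{\mu x-\mu^2s/2-\mu/2}d\mu .$$
This function is smooth for $s>0$, and up to $s=0$ where $x<\frac12$. It satisfies $V_s+\frac12V_{xx}=0$, $V_x>0$ and $V(0,0)=1$. Its inverse $\Xi(s,\cdot)$ in the variable $x$ is smooth on $[0,\infty)\times(0,\infty)$ and satisfies $\Xi_s\Xi_v^2+\frac12\Xi_{vv}=0$. Solve pathwise
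$$s'(a)=\Xi_v(s(a),v(a))^2e^a\sin^2B(a),\qquad s(0)=0,$$
on the maximal interval $[0,a^*)\subset[0,a_0)$. By It\^o's formula, $x(a)=\Xi(s(a),v(a))$ is a local martingale with $x(0)=0$ and quadratic variation $s$.

Almost surely $|x|$ reaches $1$ at a first time $\sigma<a^*$. Indeed, on the event that it does not, $s(a^*-)<\infty$ almost surely and $v\ge V(s(a^*-),-1)>0$ on $[0,a^*)$. Then $a^*<a_0$, and $s$ could be continued beyond $a^*$.

Let $\Omega_1=\{x(\sigma)=1\}$. On this event, with $s=s(\sigma)>0$,
$$e^{\sigma/2}\ge v(\sigma)=V(s,1)\ge e^{1/(8s)}\sqrt{\pi/(8s)} .$$
Thus either $s\ge\pi/8$ or $\sigma s\ge1/4$. For $t\le1$ and $a=t/(1-t)$, put
$$\tY(t)=B(a\wedge\sigma),\qquad Y(t)=\tY(t)+1+x(a\wedge\sigma).$$
These are bounded martingales, with $\Delta Y(0)=1$ and $\Delta Y(1)=2\cdot\mathbf 1_{\Omega_1}$. Their integrands satisfy $\|\tZ\|_1^2=\sigma$ and $\|\Delta Z\|_1^2=s(\sigma)$. Define
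$$N=1+\min(\|Z\|_1,\|\tZ\|_1),\qquad R=\min(1,\|\Delta Z\|_1).$$
If $R<1$, then $N\ge\max(1,\sqrt\sigma)$. Hence $NR\ge\frac12$ on $\Omega_1$.

\noindent Step 2) The interval $[1,2]$. Outside $\Omega_1$ we keep $Y=\tY$ constant. On $\Omega_1$ write $\vartheta=2-t$ and $\chi=N^{-2}\cosh w$ for $w\in\R$, and define
$$\varphi(0)=0,\qquad\varphi'(w)=\sech w+\frac{16\chi}{1+\chi^2},\qquad\Phi(t,w)=\frac{\vartheta^2}{\vartheta+\chi}.$$
We have $|\varphi''|\le\varphi'\le9$. Substituting $\chi$ for $w$ on $\{|w|\ge1\}$ shows that $\varphi$ is bounded uniformly in $N$. With $w(t)=N(W(t)-W(1))$ and $c_N=2(1+N^{-2})\le4$, put
$$Y(t)=Y(1)+\varphi(w(t)),\qquad\tY(t)=Y(t)-c_N\Phi(t,w(t)).$$
Both processes are bounded and continuous on $[0,2]$, and $Y(2)=\tY(2)=:\xi$.

Let $u=\vartheta^2\chi/(\vartheta+\chi)^2$. Then $u\le\min(\chi,1/\chi)\le2\chi/(1+\chi^2)$, and
$$\Phi_w=-u\tanh w,\qquad|\Phi_{ww}|\le2u,\qquad|\Phi_t|\le\frac{2\vartheta}{\vartheta+\chi}\le N^2u+\sech w .$$
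It\^o's formula gives $Z=N\varphi'(w)$ and $|\Delta Z|=c_NNu|\tanh w|\le Z/2\le\tZ$. In particular $Z,\tZ\in\HH$. The drifts $-G$ and $-\tG$ satisfy $|G|\le NZ/2$ and
$$|G-\tG|\le c_N(2N^2u+\sech w).$$
For $|w|\ge1$ we have $c_NN^2u\le2N|\Delta Z|$. For $|w|<1$ we have $N^2u\le\cosh w\le3\sech w$. Moreover $\sech w\le Z/N\le4R\tZ$. Hence $|G-\tG|\le4N|\Delta Z|+112R\tZ$. So there are bounded predictable processes $e_0,e_1,e_2$, vanishing outside $(1,2]\times\Omega_1$, such that
$$G=e_0NZ,\qquad\tG=e_0N\tZ+e_1N|\Delta Z|+e_2R\tZ .$$

\noindent Step 3) The generator. Let $g=0$ for $t\le1$. For $t>1$ and $\eta\in L^2(\alpha)$ put $\hat\eta(s)=\eta(s-t)$, $0\le s\le1$, so that $\|\hat\eta\|_1\le\sqrt2|\eta|_\alpha$. We regard the process $Z$ constructed above as a random coefficient, and define
\begin{align*}
g(t,z,\eta)={}&\min(N,1+\|\hat\eta\|_1)\big(e_0(t)z+e_1(t)\min(|z|,|z-Z(t)|)\big)\\
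&+e_2(t)|z|\min(1,\|\hat\eta-Z\|_1).
\end{align*}
This function vanishes at $z=0$. Its Lipschitz constant in $z$ is at most $C(1+|\eta|_\alpha)$, and its Lipschitz constant in $\eta$ is at most $C|z|$. Thus \textbf{(A2)} and \textbf{(A3)} hold. Finally $g(t,Z(t),Z_t)=G(t)$ and $g(t,\tZ(t),\tZ_t)=\tG(t)$, so both pairs solve \eqref{bsde}.

\section{BSDEs with deterministic quadratic generators}

The generator in \eqref{ex1} is a quadratic function of the past with a random coefficient. We now show that deterministic generators of this kind are always tractable. Consider
\begin{equation}\label{bsdef}
\begin{gathered}
Y(t)=\xi+\int_t^Tf(s,Z)ds-\int_t^TZ(s)dW(s),\\
f(s,z)=\Psi\Big(s,\int k(s,u)z(s+u)\gamma(du)\Big),
\end{gathered}
\end{equation}
under the assumption
\begin{description}
\item[(A5)] $\gamma$ is a probability measure on $[-T,0]$, $k$ is a bounded Borel function with values in $\R^{n\times d}$, and $\Psi:[0,T]\times\R^n\to\R$ is Borel and differentiable in its second argument, with $\Psi(s,0)=0$, $|\nabla\Psi(s,0)|\le K$ and $\nabla\Psi(s,\cdot)$ $K$-Lipschitz.
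\end{description}
The measure $\gamma$ may have atoms, at $0$ or elsewhere, and $n$ is arbitrary. So $f$ may depend on $Z(s)$ and on finitely many lagged values and moving averages. The condition $\Psi(s,0)=0$ is only a normalization.

The control used up to time $t$ continues to act on the generator after $t$. We measure this effect by
$$\Pi(t,z)=\int_t^Tf(s,z\mathbf 1_{[0,t]})ds .$$
The next lemma attributes each contribution to the time of the most recent control which enters it. It is a nonlinear version of the use of Fubini's theorem in \cite{DI} and \cite{CN}.

\begin{lem}\label{redate}
Under \textbf{(A5)} there are a probability $\alpha$ on $[-T,0)$ and a generator $g$ of the form \eqref{zb} such that
$$\int_0^tf(s,z)ds+\Pi(t,z)=\int_0^tg(r,z(r),z_r)dr,\qquad z\in\mathcal H,\ 0\le t\le T.$$
\end{lem}

\begin{proof}
The left side equals $\int_0^Tf(s,z\mathbf 1_{[0,t]})ds$. For almost every $s$, the function $h_s(v)=k(s,v)z(s+v)$ is $\gamma$-integrable. The chain rule for functions of finite variation gives
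$$f(s,z\mathbf 1_{[0,t]})=\int_{\{v\le t-s\}}\int_0^1\nabla\Psi\Big(s,\int_{\{u<v\}}h_s\,d\gamma+\vartheta\gamma(\{v\})h_s(v)\Big)d\vartheta\cdot h_s(v)\,\gamma(dv).$$
Integrate in $s$, apply Fubini's theorem and substitute $r=s+v$. This is allowed because the integrand is bounded by $C(1+\int|h_s|d\gamma)|h_s(v)|$. We obtain the claimed identity with $g=z\cdot b$, where
\begin{align*}
b(r,z,\eta)&=\int_{[r-T,0]}\int_0^1k(r-v,v)^{\top}\nabla\Psi\big(r-v,x(v,\vartheta)\big)d\vartheta\,\gamma(dv),\\
x(v,\vartheta)&=\int_{\{u<v\}}k(r-v,u)\eta(u-v)\gamma(du)+\vartheta\gamma(\{v\})k(r-v,v)z .
\end{align*}
Restrict $\gamma\otimes\gamma$ to $\{u<v\}$ and take its image under $(u,v)\mapsto u-v$. This is a measure on $[-T,0)$ of mass less than one. Let $\alpha$ be a larger measure of mass one. Then $b(r,0,0)$ is bounded and $b$ is uniformly Lipschitz on $\R^d\times L^2(\alpha)$.
\end{proof}

\begin{thm}\label{det}
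Assume \textbf{(A1)} and \textbf{(A5)}. Then \eqref{bsdef} has exactly one solution with $Z\in\HH$ and $Y-\Pi(\cdot,Z)\in\SB$. For this solution, $\sup_t|Y(t)|+\|Z\|_T^2$ has a finite exponential moment of some positive order.
\end{thm}

\begin{proof}
Since $\Pi(T,\cdot)=0$, Lemma \ref{redate} shows that $(Y,Z)$ solves \eqref{bsdef} if and only if $(Y-\Pi(\cdot,Z),Z)$ solves \eqref{bsde} with the generator $g$. Apply Theorem \ref{main} and the bound $|\Pi(t,Z)|\le C(1+\|Z\|_T^2)$.
\end{proof}

Without delay $\Pi=0$, and the class in Theorem \ref{det} is the usual class of bounded solutions. Some restriction of this kind is needed already in that case, see \cite{AIP}.

\section{Comparison and measure solutions under delay}

Example 5 of \cite{DI} shows that, under delay, ordered terminal values need not lead to ordered solutions. For our equations the order does hold at the initial time. Its violation at later times is bounded by the distance between the past controls.

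\begin{thm}\label{comp}
Let $(\xi,g)$ and $(\tilde\xi,\tilde g)$ satisfy \textbf{(A1)}-\textbf{(A4)} with the same $K$ and $\alpha$. Let $(Y,Z)$ and $(\tY,\tZ)$ be the corresponding solutions.
\begin{enumerate}
\item If $g\le\tilde g$, then
$$Y(t)-\tY(t)\le e^{KT}\|(\xi-\tilde\xi)^+\|_\infty+L\|Z-\tZ\|_t,\qquad0\le t\le T,$$
where $L$ depends only on $K,T,\alpha$ and a bound for the terminal values. In particular, $\xi\le\tilde\xi$ implies $Y(0)\le\tY(0)$.
\item If $g=\tilde g$, $\xi\le\tilde\xi$ and $Y(0)=\tY(0)$, then $\xi=\tilde\xi$.
\item Let $\xi^n$ be uniformly bounded and converge to $\xi$ in probability. Then the solutions for $(\xi^n,g)$ satisfy $\sup_t|Y^n(t)-Y(t)|+\|Z^n-Z\|_T\to0$ in $L^p(\PP)$ for every $p<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
If $g\le\tilde g$, conditions \textbf{(B1)}-\textbf{(B3)} still hold with the choice \eqref{exact}. Letting $\delta\to0$ in Lemma \ref{bar} gives the first claim.

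In the second case, $\Delta Y(0)=0$ and $\Delta Y(t)\le L\|\Delta Z\|_t$. Moreover, \eqref{J} holds on $\{\|\zeta\|_T\le N\}$ for every $\delta$. Lemma \ref{lil} gives $\Delta Z=0$. Then $|\Delta Y(t)|\le K\int_0^t|\Delta Y|ds$, so $\Delta Y=0$.

The third claim follows from Lemma \ref{conv} and the bounds of Theorem \ref{main}.
\end{proof}

We turn to measure solutions in the sense of \cite{AIP}.

\begin{thm}\label{meas}
Assume \textbf{(A1)}-\textbf{(A4)} and $g(t,y,0,\eta)=0$. There is a probability $\Q$ equivalent to $\PP$ such that the solution of \eqref{bsde} satisfies
$$Y(t)=\E^{\Q}[\xi|\F_t],\qquad\E^{\Q}\Big[\int_\tau^T|Z(s)|^2ds\,\Big|\,\F_\tau\Big]\le\|\xi\|_\infty^2,$$
for all $t\le T$ and all stopping times $\tau\le T$.
\end{thm}

\begin{proof}
Put $\theta=g(t,Y,Z,Z_t)Z/|Z|^2$, with $\theta=0$ where $Z=0$. By \textbf{(A3)}, $|\theta|\le K(1+|Z|+|Z_t|_\alpha)$, so Lemma \ref{gir} defines $\Q$. Since $dY=Z(dW-\theta dt)$ and $Y$ is bounded, $Y$ is a $\Q$-martingale. The conditional expectation of $\int_\tau^T|Z|^2ds$ equals $\E^{\Q}[\xi^2|\F_\tau]-Y(\tau)^2$.
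\end{proof}

\begin{col}\label{repr}
Under \textbf{(A1)} and \textbf{(A5)}, the solution given by Theorem \ref{det} has the form
$$Y(t)=\E^{\Q}[\xi|\F_t]+\Pi(t,Z),$$
with $\Q$ equivalent to $\PP$. The integral of $Z$ with respect to the corresponding $\Q$-Brownian motion is a BMO martingale under $\Q$. The initial value $Y(0)$ is a strictly increasing function of $\xi$.
\end{col}

\begin{proof}
Apply Theorems \ref{comp} and \ref{meas} to $Y-\Pi(\cdot,Z)$, and note that $\Pi(0,\cdot)=0$.
\end{proof}

For $f(s,z)=K\int_0^sz(u)du$ we find $\Pi(t,Z)=K(T-t)\int_0^tZ(u)du$, and we recover the formula of Corollary 4.1 in \cite{DI}. Corollary \ref{repr} shows that this decomposition persists for nonlinear generators: once $\Pi$ is subtracted, the solution is bounded and is a measure solution.

We close with an application, for $d=1$. Let an unaffected asset price follow $dS=\sigma(dW+\vartheta dt)$, where $\sigma$, $1/\sigma$ and $\vartheta$ are bounded and predictable. In the model of linear transient price impact \cite{GSS}, a position $H$ of finite variation which vanishes outside $[0,T]$ incurs the cost
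$$\mathcal C(H)=\frac12\iint h(|t-s|)\,dH(s)\,dH(t).$$
Suppose that the decay kernel $h$ is absolutely continuous, with a right-continuous derivative of bounded variation on $[0,T]$. Two integrations by parts give
$$\mathcal C(H)=-\int_0^TH(t)\Big(h'(0)H(t)+\int_{(0,T]}H(t-v)\,dh'(v)\Big)dt .$$
This formula extends $\mathcal C$ continuously to square integrable positions. The wealth after liquidation at time $t$ is
$$V(t)=x+\int_0^tH\,dS-\mathcal C(H\mathbf 1_{[0,t]}).$$
Hedging in terms of liquidation values has been studied in \cite{BB} for a Markovian model of transient impact. The next result allows general kernels and path dependent claims, for payoffs which are not themselves affected by trading.

\begin{col}
For every bounded $\F_T$-measurable $\xi$ there is a unique $(x,H)\in\R\times\HH$ for which $V$ is bounded and $V(T)=\xi$. Every strategy in $\HH$ with bounded wealth and terminal wealth at least $\xi$ needs initial capital at least $x$.
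\end{col}

\begin{proof}
Set $\sigma=1$ at negative times, and let $\alpha$ be a probability on $[-T,0)$ of which the reflection of $|dh'|$ is a multiple. The wealth equation says that $(V,\sigma H)$ solves \eqref{bsde} with terminal value $V(T)$ and
$$g(t,z,\eta)=-z\Big(\vartheta(t)+\frac{h'(0)z}{\sigma(t)^2}+\int_{(0,T]}\frac{\eta(-v)}{\sigma(t)\sigma(t-v)}\,dh'(v)\Big).$$
This generator has the form \eqref{zb}, so Theorems \ref{main} and \ref{comp} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP}
Ankirchner, S., Imkeller, P., Popier, A. (2009) On measure solutions of backward stochastic differential equations. Stochastic Process. Appl. \textbf{119}, 2744-2772.

\bibitem{Bass}
Bass, R.F. (1983) Skorokhod imbedding via stochastic integrals. S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. \textbf{986}, 221-224.

\bibitem{BB}
Becherer, D., Bilarev, T. (2018) Hedging with physical or cash settlement under transient multiplicative price impact. arXiv:1807.05917.

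\bibitem{BE}
Briand, P., Elie, R. (2013) A simple constructive approach to quadratic BSDEs with or without delay. Stochastic Process. Appl. \textbf{123}, 2921-2939.

\bibitem{BI}
Buckdahn, R., Imkeller, P. (2009) Backward stochastic differential equations with time delayed generator. Preprint, quoted in \cite{DI}.

\bibitem{CN}
Cheridito, P., Nam, K. (2017) BSE's, BSDE's and fixed point problems. Ann. Probab. \textbf{45}, 3795-3828.

\bibitem{CDMZ}
Cordoni, F., Di Persio, L., Maticiuc, L., Z\u{a}linescu, A. (2016) A stochastic approach to path-dependent nonlinear Kolmogorov equations via BSDEs with time-delayed generators and applications to finance. arXiv:1602.05793.

\bibitem{DI}
Delong, {\L}., Imkeller, P. (2010) Backward stochastic differential equations with time delayed generators - results and counterexamples. Ann. Appl. Probab. \textbf{20}, 1512-1536. Numbering as in arXiv:1005.4701.

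\bibitem{RRZ}
dos Reis, G., R\'eveillac, A., Zhang, J. (2011) FBSDEs with time delayed generators: $L^p$-solutions, differentiability, representation formulas and path regularity. Stochastic Process. Appl. \textbf{121}, 2114-2150.

\bibitem{FR}
Frei, C., dos Reis, G. (2011) A financial market with interacting investors: does an equilibrium exist? Math. Financ. Econ. \textbf{4}, 161-182.

\bibitem{GSS}
Gatheral, J., Schied, A., Slynko, A. (2012) Transient linear price impact and Fredholm integral equations. Math. Finance \textbf{22}, 445-474.

\bibitem{HIM}
Hu, Y., Imkeller, P., M\"uller, M. (2005) Utility maximization in incomplete markets. Ann. Appl. Probab. \textbf{15}, 1691-1712.

\bibitem{HP}
Hu, Y., Peng, S. (1995) Solution of forward-backward stochastic differential equations. Probab. Theory Related Fields \textbf{103}, 273-283.

\bibitem{Kob}
Kobylanski, M. (2000) Backward stochastic differential equations and partial differential equations with quadratic growth. Ann. Probab. \textbf{28}, 558-602.

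\bibitem{Luo}
Luo, P. (2019) A type of globally solvable BSDEs with triangularly quadratic generators. arXiv:1904.11531.

\bibitem{LT}
Luo, P., Tangpi, L. (2015) BSDEs on finite and infinite horizon with time-delayed generators. arXiv:1509.01991.

\bibitem{PP}
Pardoux, E., Peng, S. (1990) Adapted solution of a backward stochastic differential equation. Systems Control Lett. \textbf{14}, 55-61.

\bibitem{RY}
Revuz, D., Yor, M. (1999) \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer-Verlag.

\bibitem{Zh}
Zhang, J. (2006) The wellposedness of FBSDEs. Discrete Contin. Dyn. Syst. Ser. B \textbf{6}, 927-940.

\end{thebibliography}
\end{document}
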